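\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{conv}[thm]{Convention}

\newcommand{\cst}[1]{\mathsf{#1}}
\newcommand{\p}{\cst{p}}
\newcommand{\ty}[1]{\langle #1\rangle}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\FC}{\mathrm{FC}}
\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}

\title{Higher-Order Blocked Clauses and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
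We prove that blocked clause elimination, in the full form known from
first-order logic with equality, preserves unsatisfiability in polymorphic
higher-order logic with Henkin semantics and Hilbert choice. This settles a
question left open by Blanchette and Vukmirovi\'c. Our criterion also lifts
their restrictions on polymorphism and on deep occurrences of the predicate
symbol. We determine exactly how much choice is needed: The first-order
criterion requires choice for finite sets, and ours requires the full axiom.
Finally, we show that predicate elimination needs no restriction on
polymorphism, whereas implication modulo resolution does.
\end{abstract}

\section{Introduction}
\label{sec:intro}

SAT solvers shrink their input by deleting clauses and variables that have no
bearing on satisfiability. Two of the most useful such techniques, blocked
clause elimination \cite{Kul99,JBH10} and variable elimination, have been
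carried over to first-order logic \cite{KK16,KSSTB17,KS17,VBH23}. Blanchette and
Vukmirovi\'c \cite{BV23} took them on to polymorphic higher-order logic with
general (Henkin) semantics and Hilbert choice.

This last step came at a price. In first-order logic, Kiesl et al.\
\cite{KSSTB17} can remove a clause $L \lor C'$ whenever all its flat resolvents
on the $\p$-literal $L$ are tautologies. The higher-order theorem
\cite[Theorem~5.11]{BV23}, the strongest we know of, works with binary
resolvents and has three side conditions. The subclause $C'$ must contain no
$\p$-literal of the same polarity as $L$, all type variables of the clause must
occur in the type arguments of $L$, and $\p$ must occur nowhere in the problem
except at the head of literals. Its authors report that they could not justify
the criterion of Kiesl et al.\ for general semantics.

In this article, we justify that criterion and go beyond it.
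\begin{itemize}
\item We define a notion of blocked set of clauses that has none of the three
side conditions and includes both earlier notions. In the logic of Blanchette
and Vukmirovi\'c, removing a blocked set preserves unsatisfiability
(Section~\ref{sec:bce}, Theorem~\ref{thm:main}).

\item If Hilbert choice is dropped from the logic, the criterion of Kiesl et
al.\ is sound over a background theory if and only if the theory entails the
axiom of choice for finite sets. Our criterion is sound if and only if the
theory entails the full axiom of choice (Section~\ref{sec:choice},
Theorem~\ref{thm:exact}).

\item The resolvents may be consequences of the other clauses, instead of
tautologies, if these clauses are finitely many and polymorphism-safe. Neither
hypothesis can be dropped (Section~\ref{sec:imr}).

\item Singular predicate elimination needs no restriction on polymorphism
(Section~\ref{sec:pe}).
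\end{itemize}

The obstacle in higher-order logic is comprehension. The first-order proof
repairs a model by flipping the truth values of ground atoms one at a time. In a
general model, the predicate that results from infinitely many flips need not
belong to the relevant domain. Blanchette and Vukmirovi\'c avoid this by
performing all flips at once, with a single $\lambda$-abstraction. We instead
run a transfinite repair process inside the model. It has to choose between
flips that exclude each other, and the next example shows that this is
unavoidable.

\begin{exa}
\label{ex:tournament}
Let $\p : \iota \to \iota \to o$, and let
\[C = \p\,x\,y \lor \p\,y\,x \lor x \eq y,
\qquad D = \lnot\,\p\,x\,y \lor \lnot\,\p\,y\,x.\]
Together, the clauses say that $\p$ is a tournament on $\iota$. The literal
$\p\,x\,y$ of $C$ can be resolved against either literal of $D$ or against both,
and all three resolvents are tautologies. So the criterion of Kiesl et al.\
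removes $C$, although $C$ has two positive $\p$-literals.

Now let $E$ be a clause, not containing $\p$, that says that there is no
tournament on~$\iota$. Then $\{C, D, E\}$ is unsatisfiable. With Hilbert choice,
$\{D, E\}$ is unsatisfiable too, since we can choose one element from each pair.
Without it, $\{D, E\}$ has a model, in which $\iota$ consists of the urelements
of the basic Fraenkel model \cite[Chapter~4]{Jec73} and $\p$ is empty. Every
relation in that model is invariant under some transposition, and no tournament
is.
\end{exa}

Earlier work is credited in the sections that use it. Our results are
theoretical; we have not implemented them.

\section{Clausal Higher-Order Logic}
\label{sec:logic}

We work in the logic of Blanchette and Vukmirovi\'c \cite[Section~2]{BV23},
except that the Hilbert choice operator $\varepsilon$ is optional. Unless we say
otherwise, a statement applies both with and without $\varepsilon$.

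\subsection{Syntax}

Types are built from type variables and type constructors, which include $o$ and
$\to$. A symbol $\cst{f}$ is declared with a type $\Pi\vec\alpha.\,\tau$ and
used with type arguments, as $\cst{f}\ty{\vec\upsilon}$. Terms are typed
$\lambda$-terms modulo $\alpha\beta\eta$-conversion, inspected in $\eta$-short
$\beta$-normal form. Formulas are terms of type $o$. Connectives, quantifiers,
and equality are logical symbols, and $\forall x.\,\varphi$ stands for
$\forall\,(\lambda x.\,\varphi)$.

A literal has the form $s \eq t$ or $s \noteq t$. We write $\varphi$ and
$\lnot\,\varphi$ for the literals $\varphi \eq \top$ and $\varphi \noteq \top$.
A clause $C$ is a finite disjunction of literals whose type and term variables
are read universally, and $[C]$ is the corresponding formula. For tuples,
$\vec s \noteq \vec t$ abbreviates $s_1 \noteq t_1 \lor \dots \lor s_n \noteq t_n$.

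A \emph{predicate symbol} is a nonlogical symbol $\p$ with an instance of type
$\upsilon_1 \to \dots \to \upsilon_n \to o$. A \emph{$\p$-literal} has the form
$(\lnot)\,\p\ty{\vec\tau}\,\vec s$. An occurrence of $\p$ is \emph{deep} unless
it is the head of a $\p$-literal. A clause is \emph{polymorphism-safe} for $\p$
if each of its $\p$-literals has all the clause's type variables in its type
arguments.

A type, term, or clause is \emph{monomorphic} if it has no type variables. A
\emph{constant} is a monomorphic term $\cst{f}\ty{\vec\tau}$. The
\emph{monomorphic instances} of a clause arise by substituting monomorphic types
for its type variables; term variables remain variables.

\subsection{Semantics}

A \emph{structure} $\I$ has a nonempty domain $U_\tau$ for each monomorphic type
$\tau$, where $U_o = \{0,1\}$ and $U_{\tau\to\upsilon}$ is a set of functions
from $U_\tau$ to $U_\upsilon$. It gives each constant a value in the domain of
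its type. The logical symbols have their usual meaning, and $\varepsilon$, if
present, denotes a choice function at each type. We require
\emph{comprehension}: Every monomorphic term has a denotation under every
valuation of its variables. If we change the values of nonlogical constants
within their domains, we again get a structure.

A structure is a \emph{model} of a clause set $N$, written $\I \models N$, if
all monomorphic instances of the clauses in $N$ are true under all valuations.
Satisfiability, entailment, and tautologies are defined accordingly.

In the semantics of Blanchette and Vukmirovi\'c, type variables range over a
universe of domains. The satisfiable clause sets are the same. One of their
models becomes a model in our sense if we retain only the monomorphic types and
the constants. Conversely, given a structure, rename elements so that the
domains of types other than $o$ and function types are pairwise disjoint and
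contain neither truth values nor functions. Then $\tau \mapsto U_\tau$ is
injective, because $U_{\tau\to\upsilon}$ determines $U_\tau$ and, through the
constant functions, $U_\upsilon$. (This is their distinct domain assumption.)
Take the $U_\tau$ as the universe, and let type constructors and symbols act on
domains as they act on types. The resulting interpretation satisfies the same
clauses as the structure. In particular, their tautologies and entailments are
also ours.

The next lemma is the compactness theorem for general models
\cite{Hen50,And72}, applied to the set of all monomorphic instances.

\begin{lem}
\label{lem:compact}
A clause set is satisfiable if every finite set of monomorphic instances of its
clauses is satisfiable.
\end{lem}

\subsection{Choice Principles}

Several of our arguments take place inside a structure.

\begin{conv}
\label{conv:inside}
Inside a structure, ``set,'' ``family,'' and ``relation'' refer to elements of
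its domains of predicate types. By comprehension, every set described by a
formula with parameters exists. Functions are treated as functional relations,
so no description operator is needed. A tuple is coded by the relation that
holds of it alone. An element of a finite disjoint union is coded by a tuple of
sets, one a singleton and the others empty.

A set is \emph{finite} if it belongs to every family that contains $\emptyset$
and is closed under adding an element. Such a set may look infinite from
outside, but induction on finite sets is available, and with it elementary
finite combinatorics. No axiom of infinity is assumed. When a set is infinite,
the cardinalities of its finite subsets serve as natural numbers.
\end{conv}

\begin{defi}
For a monomorphic type $\tau$, the formula $\AC_\tau$ states that there is a
relation $c : (\tau\to o)\to\tau\to o$ such that every nonempty set
$X : \tau\to o$ has exactly one element $x$ with $c\,X\,x$. The formula
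$\FC_\tau$ states the same for nonempty finite sets $X$. A structure satisfies
$\AC$ (the \emph{axiom of choice}) or $\FC$ (\emph{finite choice}) if it
satisfies the respective formula for every $\tau$.
\end{defi}

With $\varepsilon$, every structure satisfies $\AC$. Without it, the principles
can be separated. A permutation model of set theory yields a structure in which
$\iota$ is the set of urelements and function types contain all functions of the
model. The basic Fraenkel model refutes $\FC$, and the ordered Mostowski model
satisfies $\FC$ but not $\AC$ \cite[Chapter~4]{Jec73}.

We will use the Bourbaki--Witt theorem \cite{Bou49,Wit51} in the following form.

\begin{lem}
\label{lem:bw}
Inside any structure, let $\mathcal{X}$ be a nonempty family of sets closed
under unions of nonempty chains, and let $\Phi : \mathcal{X}\to\mathcal{X}$
satisfy $S \subseteq \Phi(S)$ for all $S$. Then $\Phi$ has a fixed point.
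\end{lem}

The classical proof takes the least subfamily that contains a given member and
is closed under $\Phi$ and unions of nonempty chains. It shows that this
subfamily is a chain, whose union is then a fixed point. It uses nothing but
comprehension and is therefore valid in every structure.

\section{Blocked Clause Elimination}
\label{sec:bce}

Kiesl et al.\ \cite{KSSTB17} use their resolvents to show that a false instance
of a blocked clause can be made true by one flip, without harming the other
clauses. They also observe that resolvents of the clause with itself can be
ignored, because all flips go in the same direction. We build our definition on
the first property and use the second to remove many clauses at once.

\subsection{Blocked Sets}

Fix a set $P$ of predicate symbols, the \emph{pivots}, and a polarity
$m_\p \in \{+,-\}$ for each $\p \in P$. An \emph{entry} of a structure is a pair
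consisting of a constant
$\p\ty{\vec\tau} : \upsilon_1\to\dots\to\upsilon_n\to o$ with $\p \in P$ and a
tuple in $U_{\upsilon_1}\times\dots\times U_{\upsilon_n}$. The entry is
\emph{set} if the constant is true of the tuple and $m_\p = +$, or false of it
and $m_\p = -$. Under a valuation, a monomorphic formula
$\p\ty{\vec\tau}\,\vec s$ or its negation \emph{refers to} the entry given by
$\p\ty{\vec\tau}$ and the values of $\vec s$.

Two structures are \emph{variants} if they differ at most in which entries are
set. For variants, $\I \le \J$ means that every entry set in $\I$ is set in
$\J$. By comprehension, setting one entry $a$ in $\I$ gives a variant, which we
call $\I + a$.

\begin{defi}
The \emph{outer subterms} of a clause are the sides of its literals and,
recursively, the arguments $t_i$ of each outer subterm $h\,t_1 \dots t_n$ whose
head $h$ is a symbol or a variable. An occurrence of a pivot is \emph{finitary}
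if it is the head of an outer subterm of type $o$.

Given variants $\I, \J$, we evaluate a monomorphic clause \emph{in} $(\I,\J)$ by
interpreting the finitary occurrences as in $\I$ and all other occurrences as in
$\J$. The evaluation \emph{reads} the entries referred to by the outer subterms
headed by finitary occurrences.
\end{defi}

Thus, an occurrence is finitary if it is fully applied and not below a binder.
Finitary occurrences may be deep, as in $\cst{f}\,(\p\,\cst{b}) \eq \cst{c}$.

\begin{lem}
\label{lem:local}
Let $\I, \I', \J$ be variants, $D$ a monomorphic clause, and $\xi$ a valuation.
If $\I'$ agrees with $\I$ on the entries read by the evaluation of $D$ in
$(\I,\J)$ under $\xi$, then all outer subterms of $D$ have the same value in
$(\I',\J)$ as in $(\I,\J)$ under $\xi$.
\end{lem}

\begin{proof}
We use induction on the subterm. A $\lambda$-abstraction contains no finitary
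occurrence. In $h\,\vec t$, the arguments keep their values. If $h$ is not a
finitary occurrence, it keeps its value as well. If it is, the subterm refers to
the same entry as before, and $\I$ and $\I'$ agree on that entry.
\end{proof}

\begin{defi}
\label{def:blocked}
Let $M \subseteq N$ be clause sets, and let $B \subseteq N\setminus M$. Suppose
that each clause of $M$ has one \emph{marked} literal, a $\p$-literal of
polarity $m_\p$ for some pivot $\p$. An entry $a$ is \emph{pending} in $\I$ if
there is a monomorphic instance of a clause of $M$ and a valuation under which
the instance is false in $\I$ and its marked literal refers to $a$.

The set $M$ is \emph{blocked in $N$ relative to $B$} if the following holds for
every monomorphic instance $D$ of a clause of $N\setminus M$:
\begin{quote}
If $\I \models B \cup \{D\}$, the entry $a$ is pending in $\I$, and
$\J \ge \I + a$, then $D$ is true in $(\I + a, \J)$ under every valuation.
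\end{quote}
If $B = \emptyset$, we say simply that $M$ is \emph{blocked in $N$}.
\end{defi}

If all pivot occurrences in $D$ are finitary, $\J$ plays no role, and the
condition says that the flip keeps $D$ true. The other occurrences may inspect
infinitely many entries, so we require them to tolerate later flips too.

Like the earlier criteria, this one is a validity check. For example, let
$B = \emptyset$, let $\p$ be the only pivot and have no type arguments, and let
$M$ consist of a monomorphic clause $C$ with marked literal $\p\,\vec s$. Write
$\p^+$ for $\lambda\vec x.\ \p\,\vec x \lor \bigwedge_j x_j \eq s_j$. The
condition on $D$, whose variables $\vec z$ are distinct from those of $C$, is
that
\[\lnot\,[C] \land (\forall\vec z.\,[D]) \land
  (\forall\vec x.\ \p^+\,\vec x \to q\,\vec x) \;\to\; [D^\circ]\]
is valid, where $D^\circ$ has $\p^+$ for the finitary occurrences of $\p$ and a
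fresh variable $q$ for the others.

We now relate the definition to resolution.

\begin{defi}
Let $C = L \lor C'$ and $D = L_1 \lor \dots \lor L_r \lor D'$, with $r \ge 1$,
be renamed apart. Suppose that $L$ is $(\lnot)\,\p\ty{\vec\tau}\,\vec s$, that
each $L_i$ is a literal $(\lnot)\,\p\ty{\vec\upsilon_i}\,\vec t_i$ of the
opposite polarity, and that $\sigma$ is a most general unifier of
$\vec\tau,\vec\upsilon_1,\dots,\vec\upsilon_r$. Then
\[(\vec s \noteq \vec t_1 \lor \dots \lor \vec s \noteq \vec t_r
   \lor C' \lor D')\sigma\]
is a \emph{flat $L$-resolvent} of $C$ and $D$. It is \emph{binary} if $r = 1$.
\end{defi}

Up to auxiliary variables and types, these are the resolvents of Kiesl et al. By
\emph{their criterion}, we mean that $\p$ has no deep occurrence in $N$ and all
flat $L$-resolvents of $C$ with clauses of $N\setminus\{C\}$ are tautologies.

A $\p$-literal with $\p \in P$ and pivot-free arguments is \emph{supporting} if
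its polarity is $m_\p$ and \emph{opposing} otherwise. A literal is
\emph{monotone} if it is built with $\land,\lor,\forall,\exists$ from pivot-free
formulas and supporting literals. This includes all pivot-free literals. A
monotone literal that is true in $\I$ is true in $(\I',\J)$ whenever
$\I \le \I' \le \J$.

\begin{lem}
\label{lem:criteria}
\leavevmode
\begin{enumerate}
\item Suppose that every literal in $N\setminus M$ is monotone or opposing, and
that $B$ entails every flat $L$-resolvent of a clause of $M$, on its marked
literal $L$, with a clause of $N\setminus M$. Then $M$ is blocked in $N$
relative to $B$.
\item Let $C = L \lor C' \in N$, with the $\p$-literal $L$ marked and
$P = \{\p\}$. Suppose that $\p$ has no deep occurrence in $N$, that $C'$ has no
$\p$-literal of the polarity of $L$, and that all binary flat $L$-resolvents of
$C$ with clauses of $N\setminus\{C\}$ are tautologies. Then $\{C\}$ is blocked
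in $N$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D, \I, a, \J$ be as in Definition~\ref{def:blocked}, and let $L \lor C'$ be
a monomorphic instance that makes $a$ pending. After renaming apart, one
valuation $\xi$ serves both as the witness for this and as an arbitrary
valuation for $D$. Let $L_1,\dots,L_r$ be all the opposing literals of $D$ that
refer to $a$ under $\xi$. Every other literal of $D$ that is true in $\I$ is
true in $(\I+a,\J)$. So we are done if $r = 0$. If $r \ge 1$, the type
substitution that produced the two instances factors through the relevant most
general unifiers. Hence the resolvents of the instances are instances of
resolvents of the original clauses.

For (1), consider the resolvent on $L_1,\dots,L_r$. It is true in $\I$ under
$\xi$, while its new disequations and $C'$ are false. So some literal of $D$
other than $L_1,\dots,L_r$ is true in $\I$, and it remains true.

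For (2), consider the binary resolvent on $L_1$ in $\I + a$. Its new
disequations do not contain $\p$ and are false. The subclause $C'$ is still
false, since its literals are opposing or pivot-free. So a literal of $D$ is
true in $\I + a$. As all occurrences are finitary, $\J$ is irrelevant.
\end{proof}

Part (1), with $B = \emptyset$, covers the criterion of Kiesl et al. Part (2)
covers that of Blanchette and Vukmirovi\'c \cite[Definition~5.2]{BV23}, without
their requirement of polymorphism-safety. Their quasipure literal elimination
\cite[Section~6]{BV23} is the case in which no pivot occurs in $N\setminus M$.

\begin{exa}
Let $C = \p\,x \lor x \eq \cst{b} \lor \cst{r} \lor
\lnot\,\cst{q}\ty{\alpha}\,x\,y$, with $\p\,x$ marked, and let the other clauses
be
\[\cst{f}\,(\p\,\cst{b}) \eq \cst{c}, \qquad
  \lnot\,\cst{r} \lor \cst{h}\,\p \eq \cst{c}, \qquad
  (\exists x.\ \p\,x \land \p\,(\cst{g}\,x)).\]
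The clause $C$ is not polymorphism-safe, and $\p$ occurs deep in all the others.
Nevertheless, $\{C\}$ is blocked. If $C$ is false, then $x$ differs from
$\cst{b}$, so the flip does not affect the first clause. Moreover, $\cst{r}$ is
false, so the second clause is true whatever $\J$ is. The third clause is
monotone.
\end{exa}

\begin{exa}
\label{ex:later}
We cannot restrict Definition~\ref{def:blocked} to $\J = \I + a$. Let
$C = \p\,x$, and let $D$ state that the set $\lambda x.\,\lnot\,\p\,x$ is not
finite. Setting a single entry always keeps $D$ true. Yet $\{D\}$ is satisfiable
and $\{C, D\}$ is not.
\end{exa}

The amount of choice we need will depend on the shape of the removed clauses.

\begin{defi}
The set $M$ is \emph{finitary} if all pivot occurrences in it are finitary. It
is \emph{one-sided} if every pivot occurrence in it is the head of a marked
literal or of an opposing literal. The set $B$ is \emph{locally finite} if each
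constant $\p\ty{\vec\tau}$ with $\p \in P$ occurs in only finitely many
monomorphic instances of clauses of $B$.
\end{defi}

The clause in Lemma~\ref{lem:criteria}(2) is one-sided, and clauses that meet
the criterion of Kiesl et al.\ are finitary. The empty set, and more generally
any pivot-free set, is locally finite.

\subsection{Flipping}

In this subsection, $M$ is blocked in $N$ relative to a locally finite set $B$,
and $\I$ is a model of $N\setminus M$. We fix finite sets $\CC$ and $\DD$ of
monomorphic instances of clauses of $M$ and of $N\setminus M$, respectively. Our
goal is a variant of $\I$ that satisfies $\CC\cup\DD$.

Let $Q$ be the finite set of constants that head marked literals in $\CC$. By
local finiteness, we can enlarge $\DD$ so that it includes every monomorphic
instance of a clause of $B$ in which a constant from $Q$ occurs. Let $k \ge 1$
bound the number of finitary occurrences in any one clause of $\CC\cup\DD$.

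From now on, we reason inside $\I$, following Convention~\ref{conv:inside}. Let
$A$ be the set of entries of the constants in $Q$. A \emph{state} is a set
$S \subseteq A$. Let $\I_S$ be the variant of $\I$ in which the set entries of
$A$ are those in $S$ and all other entries are as in $\I$. Let $V(S)$ be the set
of entries that are pending in $\I_S$ on account of a clause in $\CC$. Then
$V(S) \subseteq A\setminus S$, and $V(S) = \emptyset$ if and only if
$\I_S \models \CC$.

\begin{defi}
A state $S$ is \emph{robust} if, for every state $T \supseteq S$, every clause
of $\DD$ is true in $(\I_S,\I_T)$ under every valuation. A set
$F \subseteq V(S)$ is \emph{compatible} with $S$ if $a \in V(S\cup G)$ whenever
$a \in F$ and $G \subseteq F\setminus\{a\}$ has fewer than $k$ elements.
\end{defi}

Since $Q$, $\CC$, and $\DD$ are finite in the ordinary sense, all these notions
are expressed by formulas: Replace the constants in $Q$ by terms built from
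variables for $S$ and $T$. Note that $\I_S \models \DD$ if $S$ is robust.

\begin{lem}
\label{lem:robust}
\leavevmode
\begin{enumerate}
\item If $\I_S \models \DD$ and $a \in V(S)$, then $S\cup\{a\}$ is robust.
\item The union of a nonempty chain of robust states is robust.
\item If $S$ is robust and $F$ is compatible with $S$, then $S\cup F$ is robust.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), observe that $\I_S \models B$. Indeed, a monomorphic instance of a
clause of $B$ either belongs to $\DD$ or contains no constant from $Q$, in which
case it holds as it does in $\I$. Now apply Definition~\ref{def:blocked} to each
$D \in \DD$.

For (2), let $W$ be the union. Take $T \supseteq W$, a clause $D \in \DD$, and a
valuation. The evaluation of $D$ in $(\I_W,\I_T)$ reads at most $k$ entries, so
some member $S$ of the chain contains all of them that lie in $W$. Then $\I_S$
and $\I_W$ agree on the entries read. Since $D$ is true in $(\I_S,\I_T)$, it is
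true in $(\I_W,\I_T)$ by Lemma~\ref{lem:local}.

For (3), part (1) and induction on $|G|$ show that $S\cup G$ is robust for every
$G \subseteq F$ with $|G| \le k$. Take $T \supseteq S\cup F$, a clause
$D \in \DD$, and a valuation. Let $G$ consist of the elements of $F$ read by the
evaluation of $D$ in $(\I_{S\cup F},\I_T)$. Since $D$ is true in
$(\I_{S\cup G},\I_T)$, it is true in $(\I_{S\cup F},\I_T)$ by
Lemma~\ref{lem:local}.
\end{proof}

It remains to select compatible sets uniformly. With finite choice only, we rely
on a version of the three-set lemma on functions without fixed points
\cite{Kat67}. The role of choice in that lemma was studied by M\k{a}kowski and
Wi\'sniewski \cite{MW69,Wis73}. We give the argument because it must work inside
a structure.

\begin{lem}
\label{lem:independent}
Assume $\FC$, and let $d$ be a natural number. There is a function that, given a
nonempty set $V \subseteq A$ and sets $K(a) \subseteq A\setminus\{a\}$ with
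$|K(a)| \le d$ for $a \in V$, returns a nonempty set $F \subseteq V$ such that
$K(a)\cap F = \emptyset$ for all $a \in F$.
\end{lem}

\begin{proof}
Fix a choice function for the finite subsets of $A$ and one for the finite sets
of subsets of $A$. The output will be defined from these and the input. By
repeatedly choosing and removing an element of $K(a)$, we obtain partial
functions $f_1,\dots,f_d$ without fixed points whose values at $a$ are the
elements of $K(a)$. It suffices to show, for one such function $f$, how to
shrink a nonempty set $W$ to a nonempty set $W'$ that never contains both $a$
and $f(a)$. We then do this $d$ times, starting from $V$.

If $f(a)$ is undefined or outside $W$ for some $a \in W$, let $W'$ consist of
all such $a$. Otherwise, $f$ maps $W$ into itself. If it has a periodic point in
$W$, let $W'$ consist of the chosen element of each cycle in $W$. This works
because the cycles are finite and disjoint and have at least two elements.

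In the remaining case, $W$ is infinite. Define an equivalence relation on $W$ by
$a \sim b$ if $f^{2i}(a) = f^{2j}(b)$ for some $i, j$. The classes satisfy
$[f^2(a)] = [a]$. They also satisfy $[f(a)] \ne [a]$, since
$f^{2i+1}(a) = f^{2j}(a)$ would give a periodic point. Hence the two-element set
$\{[a],[f(a)]\}$ is the same for $a$ and for $f(a)$. Let $W'$ consist of those
$a$ for which $[a]$ is the chosen element of this set. Exactly one of $a$ and
$f(a)$ belongs to $W'$.
\end{proof}

\begin{lem}
\label{lem:select}
Suppose that $M$ is one-sided, or that $M$ is finitary and $\I$ satisfies $\FC$,
or that $\I$ satisfies $\AC$. Then there is a function, inside $\I$, that maps
each state $S$ with $V(S) \ne \emptyset$ to a nonempty set $F(S)$ compatible
with $S$.
\end{lem}

\begin{proof}
If $M$ is one-sided, let $F(S) = V(S)$. Setting entries other than $a$ leaves
false a marked literal that refers to $a$, and it leaves false every false
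opposing or pivot-free literal. So $a$ stays pending. If $\AC$ holds, let $F(S)$
consist of the chosen element of $V(S)$. A singleton is trivially compatible.

Now suppose that $M$ is finitary and $\FC$ holds. Let $a \in V(S)$. Each
evaluation of a clause of $\CC$ in $\I_S$ that makes $a$ pending reads a set $R$
of at most $k$ entries of $A$. Let $\RR_a$ be the family of all the sets
$R\setminus\{a\}$ that arise in this way. It is nonempty and may be infinite. A
\emph{transversal} of a family is a set that meets all its members. Let $K(a)$
be the union of the inclusion-minimal transversals of $\RR_a$ that have at most
$k$ elements. Every element of a minimal transversal lies in a member of the
family, so $K(a) \subseteq A\setminus\{a\}$.

The usual branching argument for hitting sets bounds $|K(a)|$. We claim that a
family of sets of size at most $k$ has at most $k^j$ minimal transversals of
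size at most $j$. This is clear if the family is empty or $j = 0$. Otherwise,
fix a member $R$. Every minimal transversal contains some $b \in R$, and
deleting $b$ from it leaves a minimal transversal of the members that avoid $b$.
The claim follows by induction on $j$. Thus $|K(a)| \le k^{k+1}$.

Let $F = F(S)$ be the set that Lemma~\ref{lem:independent} returns for $V(S)$
and $K$. Take $a \in F$ and $G \subseteq F\setminus\{a\}$ with $|G| < k$. If $G$
were a transversal of $\RR_a$, it would include a minimal one. That transversal
would be nonempty and included in $K(a)\cap F$, which is impossible. So some
evaluation that makes $a$ pending in $\I_S$ reads no entry of $G$. The clause
being evaluated has only finitary occurrences. By Lemma~\ref{lem:local}, it is
still false in $\I_{S\cup G}$ under the same valuation, and its marked literal
still refers to $a$. Hence $a \in V(S\cup G)$.
\end{proof}

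\begin{thm}
\label{thm:main}
Let $M$ be blocked in $N$ relative to a locally finite set, for example the
empty set. In the logic with Hilbert choice, $N\setminus M$ is satisfiable if
and only if $N$ is satisfiable. In the logic without it, $N$ is satisfiable in
each of the following cases:
\begin{enumerate}
\item $M$ is one-sided and $N\setminus M$ has a model;
\item $M$ is finitary and $N\setminus M$ has a model that satisfies $\FC$;
\item $N\setminus M$ has a model that satisfies $\AC$.
\end{enumerate}
\end{thm}

\begin{proof}
A model of $N$ is a model of $N\setminus M$. Conversely, let $\I$ be a model of
$N\setminus M$ as in one of the three cases; with Hilbert choice, case (3)
always applies. By Lemma~\ref{lem:compact}, it suffices to satisfy
$\CC\cup\DD$ for all finite sets $\CC$ and $\DD$ as above.

If $\I \models \CC$, we are done. Otherwise, Lemma~\ref{lem:robust}(1), applied
to the state that describes $\I$, shows that a robust state exists. With $F$
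from Lemma~\ref{lem:select}, let $\Phi(S) = S\cup F(S)$ if
$V(S) \ne \emptyset$, and let $\Phi(S) = S$ otherwise. By
Lemma~\ref{lem:robust}(2) and (3), the family of robust states and $\Phi$ meet
the hypotheses of Lemma~\ref{lem:bw}. Let $S$ be a robust fixed point. If $V(S)$
were nonempty, $F(S)$ would be nonempty and disjoint from $S$. So
$V(S) = \emptyset$, and $\I_S \models \CC\cup\DD$.
\end{proof}

Together with Lemma~\ref{lem:criteria}(1), the theorem answers the question of
Blanchette and Vukmirovi\'c: In their logic, the criterion of Kiesl et al.\
preserves satisfiability and unsatisfiability, for arbitrary polymorphic
clauses.

\section{Elimination without Hilbert Choice}
\label{sec:choice}

We now show that the choice principles in Theorem~\ref{thm:main} cannot be
weakened. Throughout this section, the logic has no $\varepsilon$, and we may
add fresh predicate symbols to the signature. Both constructions describe
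maximal independent sets in graphs, whose existence is well known to be tied to
choice; see, for example, Banerjee \cite{Ban20}. A clause has only finitely many
literals, so for finite choice we use graphs of degree at most two.

\begin{lem}
\label{lem:fc}
For every monomorphic type $\tau$, there are monomorphic clauses $C = L\lor C'$
and $D$ whose only nonlogical symbol $\p$ has no deep occurrence, such that all
flat $L$-resolvents of $C$ and $D$ are tautologies, $D$ holds when $\p$ is
empty, and $\{C,D\}$ entails $\FC_\tau$.
\end{lem}

\begin{proof}
Let $g : \tau\to\tau\to o$ be a variable, and let $\mathrm{perm}(g)$ be a
formula stating that $g$ is the graph of a permutation of $\tau$. Take
\begin{align*}
C &= \p\,g\,x \lor \lnot\,\mathrm{perm}(g) \lor \lnot\,g\,w\,x \lor
     \lnot\,g\,x\,y \lor \p\,g\,w \lor \p\,g\,y, \\
D &= \lnot\,\mathrm{perm}(g') \lor \lnot\,g'\,x'\,y' \lor x' \eq y' \lor
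     \lnot\,\p\,g'\,x' \lor \lnot\,\p\,g'\,y',
\end{align*}
with $L = \p\,g\,x$. Suppose that a resolvent is false. Then $g' = g$ is a
permutation, $w = g^{-1}(x)$, $y = g(x)$, $y' = g(x') \ne x'$, and $\p\,g\,w$
and $\p\,g\,y$ are false. If only $\lnot\,\p\,g'\,x'$ was resolved upon, then
$x' = x$ and $y' = y$, so the remaining literal $\lnot\,\p\,g'\,y'$ is true. If
only $\lnot\,\p\,g'\,y'$ was, then $y' = x$ and $x' = w$, so
$\lnot\,\p\,g'\,x'$ is true. If both were, then $x' = x = y'$. Each case is
contradictory.

Next, we reason inside a model of $\{C,D\}$. Let $X$ be a nonempty finite set of
type $\tau\to o$. We will define an element of $X$ by a formula. Let $G$ be the
finite group of permutations that fix every point outside $X$. It acts on
$G\times X$ by $h\cdot(g,x) = (hgh^{-1},h(x))$. Let
\[R = \{(g,x) \in G\times X \mid \p\,g\,x\}.\]
We claim that $h\cdot R = R$ only if $h$ is the identity. If $h\cdot R = R$,
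then $\p\,h\,x$ and $\p\,h\,(h(x))$ have the same truth value for every
$x \in X$. If $h$ moved a point $x$, then $\p\,h$ would have the same truth
value at $h^{-1}(x)$, $x$, and $h(x)$. By $C$, this value cannot be false, and
by $D$, it cannot be true. This proves the claim, and it follows that
$h \mapsto h\cdot R$ is injective.

A linear order $<$ on $X$ induces lexicographic orders on $G$, on $G\times X$,
and on the subsets of $G\times X$. Let $h_<$ be the unique $h \in G$ for which
$h\cdot R$ is least, and let
\[x_< = h_<^{-1}(\min\nolimits_< X).\]
Since $X$ is finite, any linear order $<'$ on $X$ is the image of $<$ under some
$u \in G$. The action of $u$ carries the order on subsets induced by $<$ to the
one induced by $<'$, and it maps the orbit of $R$ onto itself. Hence
$h_{<'} = u\,h_<$. Also $\min_{<'} X = u(\min_< X)$, and therefore
$x_{<'} = x_<$. Every finite set has a linear order. So the relation
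``$x = x_<$ for some linear order $<$ on $X$'' witnesses $\FC_\tau$.
\end{proof}

\begin{lem}
\label{lem:ac}
For every monomorphic type $\tau$, there are clauses $C = L\lor C'$, $D_1$, and
$D_2$ whose only nonlogical symbol $\p$ has no deep occurrence in $D_1$ and
$D_2$, such that all flat $L$-resolvents of $C$ with $D_1$ and $D_2$ are
tautologies, $D_1$ and $D_2$ hold when $\p$ is empty, and $\{C,D_1,D_2\}$
entails $\AC_\tau$.
\end{lem}

\begin{proof}
With $X : \tau\to o$ and $L = \p\,X\,x$, take
\[C = \p\,X\,x \lor \lnot\,X\,x \lor (\exists y.\ \p\,X\,y), \quad
  D_1 = \lnot\,\p\,X\,x \lor \lnot\,\p\,X\,y \lor x \eq y, \quad
  D_2 = \lnot\,\p\,X\,x \lor X\,x.\]
Assume that the new disequations of a resolvent are false. In a binary resolvent
with $D_1$, either the remaining negative $\p$-literal or
$\exists y.\ \p\,X\,y$ is true. In the resolvent on both $\p$-literals of $D_1$,
the equation is true. In the resolvent with $D_2$, one of $X\,x$ and
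$\lnot\,X\,x$ is true. Finally, in a model of the three clauses, $\p$ itself
witnesses $\AC_\tau$.
\end{proof}

\begin{defi}
Let $T$ be a clause set. An elimination criterion is \emph{sound over $T$} if,
whenever it accepts a set $M \subseteq N\setminus T$ in some $N \supseteq T$,
using pivots that do not occur in $T$, the satisfiability of $N\setminus M$
implies that of $N$.
\end{defi}

\begin{thm}
\label{thm:exact}
Let $T$ be a clause set in the logic without Hilbert choice.
\begin{enumerate}
\item The elimination of one-sided blocked sets is sound over $T$.
\item The criterion of Kiesl et al.\ is sound over $T$ if and only if $T$
entails $\FC$. The same holds for the elimination of finitary blocked sets.
\item The elimination of arbitrary blocked sets is sound over $T$ if and only if
$T$ entails $\AC$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) and the ``if'' directions follow from Lemma~\ref{lem:criteria}(1) and
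Theorem~\ref{thm:main}, since a model of $N\setminus M$ is a model of $T$.

Suppose that $T$ has a model in which some $\FC_\tau$ is false. Let
$N = T\cup\{\lnot\,\FC_\tau, C, D\}$, with $C$ and $D$ from Lemma~\ref{lem:fc}
and $\p$ fresh. Then $N$ is unsatisfiable, whereas $N\setminus\{C\}$ holds in
the given model if we make $\p$ empty. The clause $C$ meets the criterion of
Kiesl et al., and so $\{C\}$ is also a finitary blocked set. This proves (2).
For (3), argue in the same way with $\lnot\,\AC_\tau$ and the clauses of
Lemma~\ref{lem:ac}. There, $\{C\}$ is blocked by Lemma~\ref{lem:criteria}(1).
\end{proof}

By the two permutation models of Section~\ref{sec:logic}, the three levels are
distinct. The theorem also explains the same-polarity condition of Blanchette
and Vukmirovi\'c. Their model construction does not use $\varepsilon$, and no
construction of that kind can justify the criterion of Kiesl et al.

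\section{Implication Modulo Resolution}
\label{sec:imr}

For first-order logic without equality, Kiesl and Suda \cite{KS17} showed that a
clause can be removed as soon as its resolvents on some literal are implied by
the other clauses. They call this principle \emph{implication modulo resolution}
and derive several elimination techniques from it. The SCAN algorithm
\cite{GO92} deletes clauses on similar grounds, and Achammer et al.\
\cite{AHS26} extract fixpoint witnesses from its derivations in second-order
logic. In our setting, the principle takes the following form.

\begin{cor}
\label{cor:imr}
In the logic with Hilbert choice, let $C \in N$ contain the $\p$-literal $L$.
Suppose that $N\setminus\{C\}$ is finite, is polymorphism-safe for $\p$, has no
deep occurrence of $\p$, and entails all flat $L$-resolvents of $C$ with its
clauses. Then $N\setminus\{C\}$ is satisfiable if and only if $N$ is
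satisfiable.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:criteria}(1), $\{C\}$ is blocked in $N$ relative to
$B = N\setminus\{C\}$. By polymorphism-safety, a monomorphic instance of a
clause of $B$ is determined by the type arguments of any one of its
$\p$-literals. So $B$ is locally finite, and Theorem~\ref{thm:main} applies.
\end{proof}

One would like to drop finiteness and polymorphism-safety, as we could for
tautological resolvents. This is impossible.

\begin{thm}
\label{thm:imr-fails}
Corollary~\ref{cor:imr} becomes false if either polymorphism-safety or
finiteness is omitted, even when $C$ is monomorphic and one-sided.
\end{thm}

\begin{proof}
Use the symbols $\cst{z},\cst{c} : \iota$, $\cst{s} : \iota\to\iota$,
$\p : \iota\to o$, and $\cst{r} : \Pi\alpha.\ \iota\to o$. Let $N$ consist of
\begin{align*}
C &= \p\,(\cst{s}\,x) \lor \lnot\,\p\,x, &
D_1 &= \lnot\,y\,\cst{z} \lor
  \lnot\,(\forall x.\ y\,x \to y\,(\cst{s}\,x)) \lor y\,\cst{c}, \\
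D_2 &= \cst{r}\ty{o}\,\cst{c}, &
D_3 &= \lnot\,\cst{r}\ty{\alpha}\,(\cst{s}\,x) \lor
  \cst{r}\ty{\alpha\to o}\,x, \\
D_4 &= \p\,\cst{z}, &
D_5 &= \lnot\,\p\,x \lor \lnot\,\cst{r}\ty{\alpha}\,x,
\end{align*}
and let $L = \p\,(\cst{s}\,x)$. The only flat $L$-resolvent with a clause of
$N\setminus\{C\}$ is
\[\cst{s}\,x \noteq x' \lor \lnot\,\p\,x \lor \lnot\,\cst{r}\ty{\alpha}\,x'.\]
It follows from $D_3$ and the instance of $D_5$ at type $\alpha\to o$.

The set $N$ is unsatisfiable. From $C$, $D_4$, and $D_1$ with $y := \p$, we get
$\p\,\cst{c}$, which contradicts $D_2$ and $D_5$.

To see that $N\setminus\{C\}$ is satisfiable, take a finite set of its
monomorphic instances. Let $\tau_0 = o$ and $\tau_{j+1} = \tau_j\to o$. Pick a
number $n$ greater than every $j$ such that the instance of $D_5$ at $\tau_j$ is
in the set. Use full function spaces, with $\iota$ as $\mathbb{N}$, $\cst{z}$ as
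$0$, $\cst{s}$ as the successor function, $\cst{c}$ as $n$, and $\p$ as $\{0\}$.
Let $\cst{r}\ty{\tau_j}$ be $\{x \mid x + j = n\}$, and let $\cst{r}$ be empty
at all other types. This satisfies $D_1,\dots,D_4$ and the given instances of
$D_5$, so Lemma~\ref{lem:compact} applies.

Here $N$ is finite, but $D_5$ is not polymorphism-safe. Replacing each clause by
all its monomorphic instances gives a counterexample that is polymorphism-safe
but infinite.
\end{proof}

In particular, the local finiteness hypothesis cannot be dropped from
Theorem~\ref{thm:main}.

\section{Predicate Elimination}
\label{sec:pe}

Singular predicate elimination \cite{KK16} replaces the clauses that contain
$\p$ by their flat resolvents, provided that no clause contains $\p$ twice. Its
higher-order version \cite[Theorem~4.11]{BV23} assumes a finite,
polymorphism-safe clause set. Lemma~\ref{lem:compact} removes both assumptions.
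As in Ackermann's lemma \cite{Ack35}, it is also enough to restrict the clauses
of one polarity.

\begin{defi}
A predicate symbol $\p$ is \emph{positively singular} for $N$ if it has no deep
occurrence in $N$ and every clause with a positive $\p$-literal has no other
$\p$-literal. In that case, let $N^+$, $N^-$, and $N^0$ consist of the clauses
with a positive, a negative, and no $\p$-literal, respectively. The result of
\emph{eliminating} $\p$ consists of $N^0$ and all clauses
\[\Bigl(D' \lor \bigvee_{i=1}^r
   (\vec s_i \noteq \vec t_i \lor C'_i)\Bigr)\sigma,\]
where $D' \lor \bigvee_{i=1}^r \lnot\,\p\ty{\vec\upsilon_i}\,\vec t_i \in N^-$
with $D'$ free of $\p$, the clauses $\p\ty{\vec\tau_i}\,\vec s_i \lor C'_i$ are
renamed-apart copies of clauses of $N^+$, and $\sigma$ is a most general unifier
of the equations $\vec\tau_i = \vec\upsilon_i$.
\end{defi}

If $\p$ is singular, then $r = 1$, and this is singular predicate elimination.

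\begin{thm}
\label{thm:pe}
Let $\p$ be positively singular for an arbitrary clause set $N$, and let $N'$ be
the result of eliminating $\p$. With or without Hilbert choice, $N'$ is
satisfiable if and only if $N$ is satisfiable.
\end{thm}

\begin{proof}
Every clause of $N'$ follows from $N$. Conversely, let $\I \models N'$, and let
$\CC$ be a finite set of monomorphic instances of clauses of $N^+$. We use the
witness of Blanchette and Vukmirovi\'c, restricted to $\CC$. Reinterpret each
constant $\p\ty{\vec\tau}$ of predicate type as
\[\lambda\vec x.\ \bigvee \exists\vec y.\
  x_1 \eq s_1 \land \dots \land x_n \eq s_n \land \lnot\,[C'],\]
where the disjunction ranges over the clauses
$\p\ty{\vec\tau}\,\vec s \lor C' \in \CC$, and $\vec y$ lists the variables of
the clause. The disjunction is finite and does not contain $\p$, so this gives a
structure. It satisfies $\CC$ by construction, and it satisfies $N'$, hence
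$N^0$, because $\p$ does not occur there.

Suppose that a monomorphic instance of a clause of $N^-$ is false under some
valuation. Then $D'$ is false, and each $\p\ty{\vec\upsilon_i}\,\vec t_i$ is
true. So for each $i$, there is a clause
$\p\ty{\vec\upsilon_i}\,\vec s_i \lor C'_i \in \CC$ and a valuation of its
variables under which $C'_i$ is false and $\vec s_i$ has the value of
$\vec t_i$. Together, these valuations falsify a monomorphic instance of a
clause of $N'$, a contradiction. Thus $\CC\cup N^-\cup N^0$ is satisfiable, and
Lemma~\ref{lem:compact} concludes the proof.
\end{proof}

\begin{exa}
Some bound on self-reference is necessary, even if we allow infinitely many
resolvents. With the clauses from the proof of Theorem~\ref{thm:imr-fails}, the
set $\{C, D_1, D_4, \lnot\,\p\,\cst{c}\}$ is unsatisfiable. By compactness, some
structure satisfies $D_1$ and $\cst{s}^n\,\cst{z} \noteq \cst{c}$ for all $n$.
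Reading $\p$ as the collection of the values of the terms $\cst{s}^n\,\cst{z}$
makes the other three clauses true. This collection is not in the structure, but
flat resolution on $\p$-literals is sound for it all the same. So all $\p$-free
clauses derivable in this way hold in the structure, together with $D_1$.
\end{exa}

\section{Conclusion}

Blocked clause elimination carries over from first-order logic to polymorphic
higher-order logic with Hilbert choice at full strength, and it extends to sets
of clauses and to deep occurrences. Without Hilbert choice, the shape of the
removed clauses determines what is needed: no choice for one-sided clauses,
finite choice for finitary clauses, and the full axiom in general.
Polymorphism-safety is superfluous for blocked clause elimination and for
predicate elimination, but implication modulo resolution fails without it.

We have not treated repairs that flip entries of one predicate in both
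directions, nor the effect of the eliminations on the completeness of a
saturation loop. Whether the stronger criteria help provers in practice remains
to be measured.

\end{document}
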